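\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kv}{\mathbf{k}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\betav}{\bm{\beta}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\pot}{\mathcal{G}}
\newcommand{\form}{\mathcal{F}_{0,\betav}}
\newcommand{\ham}{H_{0,\betav}}
\newcommand{\ldf}{L^2_{\mathrm{f}}}
\newcommand{\mstar}{m^{\star}}
\newcommand{\mss}{m^{\star\star}}

\begin{document}

\title{A Short Construction of the Hamiltonians for a\\
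Three-Particle Fermionic System at Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two identical fermions of unit mass, coupled to a third particle of
mass $m$ by a zero-range interaction with infinite scattering length. Correggi,
Dell'Antonio, Finco, Michelangeli and Teta showed that, for $m$ between
$\mstar\simeq(13.607)^{-1}$ and $\mss\simeq(8.62)^{-1}$, this system has a
family of self-adjoint and lower bounded Hamiltonians, labelled by a boundary
condition at the triple coincidence point.

\noindent
We give a short and self-contained proof of their result in the whole range of
masses. The sharp lower bound for the energy of the charge follows from a Schur
test on a half-space, with no expansion in partial waves. Closedness and
boundedness from below of the quadratic form then follow by averaging the wave
function over a ball in momentum space.
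\end{abstract}

\section{Introduction}

Zero-range interactions with infinite scattering length are the standard model
for cold atoms in the unitary regime. Already for three particles, the two-body
contact condition may fail to determine the dynamics. This happens for the
$2+1$ fermionic system, made of two identical fermions of mass one and a third
particle of mass $m$. In the center of mass frame and in suitable units, its
formal Hamiltonian is
\begin{equation}\label{formal}
 -\Delta_{\yv_1}-\Delta_{\yv_2}-\tfrac{2}{m+1}\nabla_{\yv_1}\cdot\nabla_{\yv_2}
 +\gamma\,\delta(\yv_1)+\gamma\,\delta(\yv_2),
\end{equation}
where $\yv_1,\yv_2\in\R^3$ are the coordinates of the fermions relative to the
third particle. The Hilbert space is the antisymmetric subspace $\ldf(\R^6)$ of
$L^2(\R^6)$.

At unitarity, the $\delta$-terms are replaced by a boundary condition: as
$\yv_i\to0$, the wave function behaves like a multiple of $1/|\yv_i|$, with no
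constant term. The coefficient of the singularity is a function of the other
variable and is called the charge. Imposing this condition with regular charges
gives a symmetric operator $\tilde H_0$, the Skornyakov--Ter-Martirosyan (STM)
operator. The problem is to construct self-adjoint extensions of $\tilde H_0$.

It was shown in \cite{CDFMT1} that the natural quadratic form of the model is
closed and positive when $m>\mstar\simeq(13.607)^{-1}$. For
$\mstar<m<\mss\simeq(8.62)^{-1}$ the physical literature predicts further
Hamiltonians, depending on a three-body parameter (see \cite{E,WC,KM}). They
were constructed in \cite{CDFMT2}, by adding three singular charges to the
domain of the form. Operator theoretical approaches can be found in
\cite{M,MO}. In particular, \cite{MO} recovers the family from the
Kre\u{\i}n--Vi\v{s}ik--Birman theory, assuming a conjecture on the kernel of an
operator acting on the charges.

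The proof in \cite{CDFMT2} rests on two estimates. One is the sharp lower bound
of \cite[Proposition 3.1]{CDFMT1} for the energy of the charge, whose proof
analyzes and compares all the sectors of angular momentum. The other is a lower
bound for the $L^2$-norm of the potential generated by a charge
\cite[Appendix B]{CDFMT2}. The argument then splits into cases, according to
the sign of the three-body parameter and the strength of the singularity. Moser
and Seiringer \cite{MS} found a direct approach to the first estimate, based on
parity and a Schur test and valid for any number of fermions. Their condition
on the mass, numerically $m\geq0.36$, does not reach the interval
$(\mstar,\mss)$.

Our purpose is to prove the results of \cite{CDFMT2} from two elementary
observations.
\begin{itemize}
\item On charges that are odd under a reflection, the interaction is given by a
kernel of constant sign on a half-space. A Schur test there loses nothing, and
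yields the threshold $\mstar$ (Lemma \ref{lem:coercive}).
\item The difference of the values of the charge at two momenta can be read off
from the wave function. Averaging it over a ball of radius $R$ bounds the
singular part of the charge, with a small constant in front of the energy when
$R$ is large (Lemma \ref{lem:average}). No lower bound for the potential is
needed.
\end{itemize}
We use no estimate from \cite{CDFMT1,CDFMT2}. Apart from basic real analysis,
the only tool is the representation theorem for closed forms.

Some ingredients are borrowed. The positivity of the interaction on even
charges, and its proof by Gaussians, come from \cite[Lemmas 2 and 3]{MS}.
Testing with a formal ground state is a classical way to obtain sharp Hardy
inequalities (see, e.g., \cite{FS}), and so is restricting antisymmetric or odd
functions to a fundamental domain \cite{HL,Ki}. The identification of the
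operator follows the usual scheme of \cite{DFT,CDFMT2}. To our knowledge, the
two observations above have not been used for this model before.

The results are stated in Section \ref{sec:main} and proved in Section
\ref{sec:proofs}. The Appendix deals with the definition of the critical
masses.

\section{Main Results}\label{sec:main}

We work in momentum space throughout and omit the hats on Fourier transforms.
For $\kv\in\R^3$ we write $k=|\kv|$. The spaces $\dot H^\sigma$ and $H^\sigma$
are the $L^2$-spaces whose weights are $|\cdot|^{2\sigma}$ and
$(1+|\cdot|)^{2\sigma}$, and the subscript $\mathrm f$ denotes antisymmetry.
The norms of $L^2$ and $\dot H^{1/2}(\R^3)$ are $\|\cdot\|$ and
$\|\cdot\|_{1/2}$, and $(f,g)=\int\bar fg$ whenever the integral converges
absolutely. Set
\[
 \mu=\frac{2}{m+1}\in(0,2),\qquad
 c_m=2\pi^2\sqrt{1-\mu^2/4},\qquad
 h(\kv,\pv)=k^2+p^2+\mu\,\kv\cdot\pv .
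\]
The free Hamiltonian is the multiplication by $h$, and
\begin{equation}\label{hbounds}
 (1-\mu/2)(k^2+p^2)\leq h(\kv,\pv)\leq2(k^2+p^2).
\end{equation}

\subsection{Quadratic form}

The critical masses are determined by the function
\begin{equation}\label{I}
 I(\sigma)=4\pi\mu\int_0^1\diff t\;t^2\int_{\R}\diff x\,
 \frac{\cosh(\sigma x)}{4\cosh^2x-\mu^2t^2},\qquad|\sigma|\leq1 .
\end{equation}
For each $s\in[0,1]$ the equation $I(s)=c_m$ has a unique solution $m=m(s)$
(see the Appendix). By \eqref{Ialt} below, this is the equation used in
\cite{CDFMT2}.

\begin{defi}[Critical masses]\mbox{}\\
We set $\mstar=m(0)\simeq0.0735$ and $\mss=m(1)\simeq0.116$.
\end{defi}

\noindent
We assume $\mstar<m<\mss$ in what follows. As shown in the Appendix, there is
then a unique $s=s(m)\in(0,1)$ with
\begin{equation}\label{s}
 I(0)<I(s)=c_m .
\end{equation}
Given a charge $\eta$, that is, a function on $\R^3$, we define
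\[
 \pot\eta(\kv,\pv)=\frac{\eta(\kv)-\eta(\pv)}{h(\kv,\pv)},\qquad
 K\eta(\kv)=\int_{\R^3}\diff\pv\,\frac{\eta(\pv)}{h(\kv,\pv)},\qquad
 \Gamma_0\eta=c_mk\,\eta+K\eta,
\]
the last two whenever the integral converges absolutely for almost every $\kv$.
The singular charges are
\[
 \Xi_n(\kv)=k^{s-2}\,Y_1^n(\kv/k),\qquad n=-1,0,1,
\]
where $Y_1^n$ are the orthonormal spherical harmonics of degree one.

Let $\betav=(\beta_{-1},\beta_0,\beta_1)$, with $\beta_n\in\R\cup\{+\infty\}$.
The domain $\dom[\form]$ consists of all $u\in\ldf(\R^6)$ that can be written
as
\begin{equation}\label{dec}
 u=w+\pot\eta,\qquad\eta=\xi+\sum_nq_n\Xi_n,\qquad
 w\in\dot H^1_{\mathrm f}(\R^6),\quad\xi\in\dot H^{1/2}(\R^3),\quad q\in\C^3,
\end{equation}
with $\eta\in H^{-1/2}(\R^3)$. On this domain
\begin{equation}\label{form}
 \form[u]=F[w]+2\Phi_0[\xi]+\sum_n\beta_n|q_n|^2,\qquad
 F[w]=(w,hw),\quad\Phi_0[\xi]=(\xi,\Gamma_0\xi).
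\end{equation}
If $\beta_n=+\infty$, we require $q_n=0$ and omit the corresponding term. The
following is the main theorem of \cite{CDFMT2} (Theorem 2.1 there).

\begin{teo}[Closedness of $\form$]\label{teo:form}\mbox{}\\
Let $\mstar<m<\mss$ and let $\betav$ be arbitrary. The decomposition
\eqref{dec} is unique, and the form $\form$ is densely defined, closed and
bounded from below. More precisely, with $b=\max\{0,-\beta_{-1},-\beta_0,
-\beta_1\}$ and a constant $C$ depending only on $m$,
\[
 \form[u]\geq-(Cb)^{1/s}\,\|u\|^2,\qquad u\in\dom[\form].
\]
\end{teo}

\subsection{Self-adjoint extensions of the STM operator}

Let $\dom(\ham)$ be the set of all $u=w+\pot\eta\in\ldf(\R^6)$ such that
\[
 w\in\dot H^2_{\mathrm f}(\R^6),\qquad
 \eta=\xi+\sum_nq_n\Xi_n\in H^{-1/2}(\R^3),\qquad
 \xi\in\dot H^{1/2}(\R^3),\qquad\Gamma_0\xi\in L^2(\R^3),
\]
and such that the two boundary conditions
\begin{gather}
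 \tau w(\kv):=\int_{\R^3}\diff\pv\;w(\kv,\pv)=\Gamma_0\xi(\kv),\label{bc1}\\
 \beta_nq_n=2\lim_{\varepsilon\to0}
 \big(\Xi_n,\one_{\{k\geq\varepsilon\}}\Gamma_0\xi\big),
 \qquad n=-1,0,1,\label{bc2}
\end{gather}
hold. For $\beta_n=+\infty$, condition \eqref{bc2} is read as $q_n=0$. We set
$\ham u=hw$. The next statement is \cite[Theorem 2.2]{CDFMT2}.

\begin{teo}[Self-adjointness of $\ham$]\label{teo:op}\mbox{}\\
Let $\mstar<m<\mss$ and let $\betav$ be arbitrary. Then $\ham$ is the
self-adjoint and lower bounded operator associated with $\form$. On its domain
the integral $(\Xi_n,\Gamma_0\xi)$ converges absolutely, so that the cut-off in
\eqref{bc2} may be dropped.
\end{teo}

The two theorems do not depend on the statements that follow, which give the
physical meaning of the boundary conditions and correspond to
\cite[Propositions 2.1 and 2.2]{CDFMT2}. In momentum space, the STM operator
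$\tilde H_0$ is the map $u\mapsto hw$, defined on those
$u=w+\pot\xi\in\ldf(\R^6)$ for which $w\in\dot H^2_{\mathrm f}(\R^6)$, $\xi$ is
a Schwartz function and \eqref{bc1} holds.

\begin{pro}[STM extensions]\label{pro:stm}\mbox{}\\
The operator $\ham$ extends $\tilde H_0$. Every $u\in\dom(\ham)$ satisfies, for
almost every $\kv$, the contact condition
\begin{equation}\label{contact}
 \int_{p<N}\diff\pv\;u(\kv,\pv)=4\pi N\,\eta(\kv)+o(1),\qquad N\to\infty .
\end{equation}
\end{pro}

\begin{pro}[Charge asymptotics]\label{pro:asym}\mbox{}\\
Let $\betav\in\R^3$ and $\nu=2I'(s)>0$. If the charge of $u\in\dom(\ham)$ has
the form $\eta=\sum_n\tilde\eta_n(k)Y_1^n$, with
\begin{equation}\label{asym}
 \tilde\eta_n(k)=\frac{q_n}{k^{2-s}}+\frac{r_n}{k^{2+s}}+o(k^{-2-s}),
 \qquad k\to\infty,
\end{equation}
then $r_n=\beta_nq_n/\nu$. Such a $u$ exists for every $q\in\C^3$.
\end{pro}

\begin{rem}[Comparison of the formulas]\mbox{}\\
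We refer to the arXiv version of \cite{CDFMT2}. In the displayed definition of
the operator domain there, the condition $\xi\in\dot H^{1/2}$ is left implicit
and the arguments of $w$ appear in the opposite order, which changes a sign.
The order in \eqref{bc1} is the one used in the proof given there. The value of
$\nu$ is also different, because there the pairing in \eqref{bc2} is integrated
only over large momenta and the factor $2$ is dropped. This affects only the
normalization of $\beta_n$ in Proposition \ref{pro:asym}.
\end{rem}

\begin{rem}[Role of the exponent]\mbox{}\\
The proofs of Theorems \ref{teo:form} and \ref{teo:op} use only $m>\mstar$ and
$0<s<1$. The equation $I(s)=c_m$ enters in the two propositions.
\end{rem}

\section{Proofs}\label{sec:proofs}

We denote by $C$ constants that depend only on $m$, unless a further dependence
is indicated.

\subsection{Closedness of the quadratic form}

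We begin with the action of $K$ on powers. Let $|\sigma|<1$. By
\eqref{hbounds} and scaling,
\begin{equation}\label{scaling}
 \int_{\R^3}\diff\pv\,\frac{p^{\sigma-2}}{h(\kv,\pv)}\leq C_\sigma k^{\sigma-1}.
\end{equation}
For $\ev\in\C^3$ and $\phi(\kv)=(\ev\cdot\kv)\,k^{\sigma-3}$ we claim that
\begin{equation}\label{powers}
 K\phi=-I(\sigma)\,k\,\phi .
\end{equation}
Indeed, in the integral $K\phi(\kv)$ the component of $\pv$ orthogonal to $\kv$
averages to zero. Writing $p=rk$ and $\kv\cdot\pv=kpt$, we find that
$K\phi(\kv)$ is $k\phi(\kv)$ times
\begin{equation}\label{Ialt}
 2\pi\int_{-1}^1\diff t\int_0^\infty\diff r\,\frac{t\,r^\sigma}{1+r^2+\mu tr}
 =-4\pi\mu\int_0^1\diff t\int_0^\infty\diff r\,
 \frac{t^2\,r^{1+\sigma}}{(1+r^2)^2-\mu^2t^2r^2}=-I(\sigma).
\end{equation}
Here we have combined $t$ with $-t$ and then put $r=e^x$.

We also recall the Schur test. If $W\geq0$ is a symmetric kernel and $\phi>0$,
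then the inequality
$2|\xi(\kv)\xi(\pv)|\leq|\xi(\kv)|^2\phi(\pv)/\phi(\kv)
+|\xi(\pv)|^2\phi(\kv)/\phi(\pv)$ gives
\begin{equation}\label{schur}
 \iint\diff\kv\,\diff\pv\;W(\kv,\pv)\,|\xi(\kv)\xi(\pv)|
 \leq\int\diff\kv\,\frac{|\xi(\kv)|^2}{\phi(\kv)}
 \int\diff\pv\;W(\kv,\pv)\,\phi(\pv).
\end{equation}

\begin{lem}[Bounds for $\Phi_0$]\label{lem:coercive}\mbox{}\\
The map $\Gamma_0$ is bounded from $\dot H^{1/2}(\R^3)$ to
$\dot H^{-1/2}(\R^3)$, and
\[
 \big(c_m-I(0)\big)\|\xi\|_{1/2}^2\leq\Phi_0[\xi]\leq C\|\xi\|_{1/2}^2 .
\]
\end{lem}

\begin{proof}
Take $W=1/h$ and $\phi=k^{-2}$ in \eqref{schur}. By \eqref{scaling} we get
$(|\xi|,K|\xi|)\leq C\|\xi\|_{1/2}^2$. Applying this to $|\xi|+|\zeta|$, with
$\xi$ and $\zeta$ normalized, yields
$(|\zeta|,K|\xi|)\leq C\|\zeta\|_{1/2}\|\xi\|_{1/2}$. This proves the
boundedness of $\Gamma_0$ and the upper bound, and it justifies the use of
Fubini's theorem below.

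It remains to prove that $(\xi,K\xi)\geq-I(0)\|\xi\|_{1/2}^2$. The reflections
in the three coordinate planes commute with each other and leave both sides
invariant. Hence both sides are sums over the eight parity components of $\xi$,
and we may assume that $\xi$ is even or odd in each coordinate.

Suppose first that $\xi$ is even in all three coordinates. Then
$\xi(-\pv)=\xi(\pv)$, and we may replace $h(\kv,\pv)$ by
$h(\kv,-\pv)=(1-\frac\mu2)(k^2+p^2)+\frac\mu2|\kv-\pv|^2$. With
$\xi_t=e^{-t(1-\mu/2)k^2}\xi\in L^1(\R^3)$, we obtain
\[
 (\xi,K\xi)=\int_0^\infty\diff t\iint\diff\kv\,\diff\pv\;
 \overline{\xi_t(\kv)}\,e^{-t\mu|\kv-\pv|^2/2}\,\xi_t(\pv)\geq0,
\]
because a Gaussian has a positive Fourier transform.

Otherwise $\xi$ is odd under the reflection $\rho$ in a plane
$\{\ev\cdot\kv=0\}$, where $\ev$ is a real unit vector. On the half-space
$\Omega=\{\ev\cdot\kv>0\}$ the kernel
\[
 W(\kv,\pv)=\frac1{h(\kv,\rho\pv)}-\frac1{h(\kv,\pv)}
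 =\frac{2\mu\,(\ev\cdot\kv)(\ev\cdot\pv)}{h(\kv,\rho\pv)\,h(\kv,\pv)}
\]
is symmetric and positive, and $Kf=-\int_\Omega\diff\pv\,W(\cdot,\pv)f(\pv)$
when $f$ is odd under $\rho$. The function $\phi=(\ev\cdot\kv)k^{-3}$ is odd
under $\rho$ and positive on $\Omega$, so \eqref{powers} reads
$\int_\Omega\diff\pv\,W(\kv,\pv)\phi(\pv)=I(0)\,k\,\phi(\kv)$. By
\eqref{schur} on $\Omega$,
\[
 -(\xi,K\xi)=2\iint_{\Omega\times\Omega}\diff\kv\,\diff\pv\;
 W(\kv,\pv)\,\overline{\xi(\kv)}\,\xi(\pv)
 \leq2I(0)\int_\Omega\diff\kv\;k\,|\xi(\kv)|^2=I(0)\|\xi\|_{1/2}^2 .\qedhere
\]
\end{proof}

In the next lemma $B_R=\{k<R\}$ and $\langle\eta\rangle_R$ is the mean of
$\eta$ over $B_R$. The mean exists, since $\Xi_n$ and the elements of
$\dot H^{1/2}(\R^3)$ are locally integrable.

\begin{lem}[Control of the charge]\label{lem:average}\mbox{}\\
Let $u\in L^2(\R^6)$ satisfy \eqref{dec} almost everywhere. Then
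$\eta\in H^{-1/2}(\R^3)$ and, for every $R>0$,
\begin{gather}
 \|\eta-\langle\eta\rangle_R\|_{L^2(B_R)}
 \leq2R^{1/2}\|u\|+R^{-1/2}F[w]^{1/2},\label{osc}\\
 |q_n|\leq4R^{1-s}\|u\|+2R^{-s}\big(F[w]^{1/2}+\|\xi\|_{1/2}\big).\label{qbound}
\end{gather}
\end{lem}

\begin{proof}
Average the identity
\[
 \eta(\kv)-\eta(\pv)=h(\kv,\pv)\,(u-w)(\kv,\pv)
\]
over $\pv\in B_R$ and apply the Cauchy--Schwarz inequality. Since
$|B_R|\geq4R^3$ and $h\leq4R^2$ on $B_R\times B_R$, we get
\[
 \|\eta-\langle\eta\rangle_R\|_{L^2(B_R)}
 \leq\frac{\|h(u-w)\|_{L^2(B_R\times B_R)}}{|B_R|^{1/2}}
 \leq\frac{4R^2\|u\|+2R\,F[w]^{1/2}}{2R^{3/2}},
\]
which is \eqref{osc}. In particular $\eta\in L^2(B_1)$. Moreover
$\one_{\{k>1\}}\xi\in H^{-1/2}$, and $\one_{\{k>1\}}\Xi_n\in H^{-1/2}$ because
$s<1$. Hence $\eta\in H^{-1/2}$.

The functions $Y_1^n$ are orthonormal on the sphere and have mean zero.
Therefore
\[
 \frac{R^{1+s}}{1+s}\,q_n
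 =\int_{B_R}\diff\kv\;\overline{Y_1^n}\,(\eta-\langle\eta\rangle_R)
 -\int_{B_R}\diff\kv\;\overline{Y_1^n}\,\xi .
\]
By Cauchy--Schwarz, the modulus of the right side is at most
$R^{3/2}\|\eta-\langle\eta\rangle_R\|_{L^2(B_R)}+R\|\xi\|_{1/2}$. Together with
\eqref{osc}, this gives \eqref{qbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:form}]
Suppose that \eqref{dec} holds with $u=0$, and let $R\to\infty$. Then
\eqref{qbound} gives $q=0$, and \eqref{osc} shows that $\eta=\xi$ is constant.
As $\xi\in\dot H^{1/2}$, it vanishes, and so does $w$. Thus the decomposition
is unique. The domain is dense, since it contains $H^1_{\mathrm f}(\R^6)$.

By Lemma \ref{lem:coercive} and \eqref{s}, the quantity
$E[u]=F[w]+2\Phi_0[\xi]$ is bounded above and below by positive multiples of
$F[w]+\|\xi\|_{1/2}^2$. Hence \eqref{qbound} yields a constant $A=A(m)$ such
that
\begin{equation}\label{small}
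 |q|^2\leq A\big(R^{2-2s}\|u\|^2+R^{-2s}E[u]\big),\qquad R>0 .
\end{equation}
We have $\form[u]\geq E[u]-b|q|^2$. If $b>0$, we choose $R^{2s}=2Ab$ in
\eqref{small} and find
\begin{equation}\label{lower}
 \form[u]\geq\tfrac12E[u]-\tfrac12(2Ab)^{1/s}\|u\|^2 .
\end{equation}
For $b=0$ this inequality is trivial. The lower bound follows.

By \eqref{small} and \eqref{lower}, for $\lambda$ large
$\form[u]+\lambda\|u\|^2$ is equivalent to
\begin{equation}\label{norm}
 \|u\|^2+F[w]+\|\xi\|_{1/2}^2+|q|^2 .
\end{equation}
If $u^{(j)}$ is a Cauchy sequence for \eqref{norm}, then
$(u^{(j)},w^{(j)},\xi^{(j)},q^{(j)})$ converges in
$\ldf\times\dot H^1_{\mathrm f}\times\dot H^{1/2}\times\C^3$ to some
$(u,w,\xi,q)$, and $q_n=0$ whenever $\beta_n=+\infty$. The first three factors
are weighted $L^2$-spaces, so a subsequence converges almost everywhere. Thus
the limit satisfies \eqref{dec}, and $\eta\in H^{-1/2}$ by Lemma
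\ref{lem:average}. Hence $u\in\dom[\form]$ and $u^{(j)}\to u$ with respect to
\eqref{norm}. The form is closed.
\end{proof}

\subsection{Self-adjoint extensions}

From \eqref{hbounds} we have
\[
 \int_{\R^3}\frac{\diff\pv}{h+h^2}
 \leq C\min\bigg\{\int_{\R^3}\frac{\diff\pv}{p^2+p^4},\;
 \int_{\R^3}\frac{\diff\pv}{(k^2+p^2)^2}\bigg\}\leq\frac{C}{1+k}.
\]
This has two consequences. First, by Cauchy--Schwarz,
\begin{equation}\label{trace}
 w\in\dot H^1\cap\dot H^2\quad\Longrightarrow\quad
 \tau|w|\in H^{1/2}(\R^3).
\end{equation}
Second, for $\eta\in H^{-1/2}$ the function
$v_\eta(\kv,\pv)=(\eta(\kv)-\eta(\pv))/(1+h)$ satisfies
\begin{equation}\label{veta}
 \|v_\eta\|^2+F[v_\eta-\pot\eta]
 =\iint\diff\kv\,\diff\pv\,\frac{|\eta(\kv)-\eta(\pv)|^2}{h+h^2}<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:op}]
Let $H$ be the self-adjoint operator of $\form$. By the representation theorem
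\cite[Theorem VI.2.1]{Ka}, we have $u\in\dom(H)$ and $Hu=f$ if and only if
$u\in\dom[\form]$ and $\form[v,u]=(v,f)$ for all $v\in\dom[\form]$.

Let $u,v\in\dom[\form]$, denote by $w',\eta',\xi',q'$ the components of $v$,
and assume that $hw\in L^2$. By \eqref{trace}, Fubini's theorem and the
antisymmetry of $w$, we have $(\pot\eta',hw)=2(\eta',\tau w)$. Therefore
\begin{equation}\label{green}
 \form[v,u]-(v,hw)=2(\xi',\Gamma_0\xi)-2(\eta',\tau w)
 +\sum_n\beta_n\,\overline{q_n'}\,q_n .
\end{equation}
If in addition \eqref{bc1} holds, then
$\Gamma_0\xi\in H^{1/2}\cap\dot H^{-1/2}$, by \eqref{trace} and Lemma
\ref{lem:coercive}. Since $0<s<1$, we also have
$\one_{\{k\leq1\}}\Xi_n\in\dot H^{1/2}$ and $\one_{\{k>1\}}\Xi_n\in H^{-1/2}$.
Thus $(\Xi_n,\Gamma_0\xi)$ converges absolutely, and \eqref{green} becomes
\begin{equation}\label{green2}
 \form[v,u]-(v,hw)=\sum_{n:\,\beta_n<\infty}\overline{q_n'}\,
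 \big[\beta_nq_n-2(\Xi_n,\Gamma_0\xi)\big].
\end{equation}

Let $u\in\dom(H)$. Testing with bounded, compactly supported $v$ of charge zero
gives $hw=Hu\in L^2$. Hence the left side of \eqref{green} vanishes for all
$v$. By \eqref{veta} we may take $v=v_{\eta'}$ for any admissible charge
$\eta'$. Bounded, compactly supported charges $\eta'=\xi'$ give \eqref{bc1},
and with it $\Gamma_0\xi\in L^2$. For $\beta_n<\infty$, the charge
$\eta'=\one_{\{k>1\}}\Xi_n$ has $q_n'=1$ and all other coefficients zero, so
\eqref{green2} gives \eqref{bc2}. Thus $u\in\dom(\ham)$ and $Hu=\ham u$.

Conversely, let $u\in\dom(\ham)$. By \eqref{veta},
$w=(u-v_\eta)+(v_\eta-\pot\eta)\in L^2+\dot H^1$, so that $h|w|^2$ is
integrable on $\{h\leq1\}$. It is also integrable on $\{h>1\}$, because
$hw\in L^2$. Hence $u\in\dom[\form]$. Now \eqref{green2} and \eqref{bc2} give
$\form[v,u]=(v,hw)$ for all $v$, that is, $u\in\dom(H)$.
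\end{proof}

For the two propositions we note that, by \eqref{powers} and \eqref{s},
\begin{equation}\label{kernel}
 \Gamma_0\big(k^{-2\pm s}Y_1^n\big)=0 .
\end{equation}
Moreover, if $|\sigma|<1$ and $k^{\sigma-1}\xi\in L^1(\R^3)$, then
\eqref{scaling} allows us to use Fubini's theorem, and \eqref{powers} gives
\begin{equation}\label{pairing}
 \big(k^{\sigma-2}Y_1^n,\Gamma_0\xi\big)
 =\big(c_m-I(\sigma)\big)\big(k^{\sigma-1}Y_1^n,\xi\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{pro:stm}]
Let $u\in\dom(\tilde H_0)$, so that $q=0$. As in the last step of the previous
proof, $w\in\dot H^1$. Hence $\Gamma_0\xi=\tau w\in L^2$ by \eqref{trace}.
Condition \eqref{bc2} follows from \eqref{pairing} with $\sigma=s$. Thus
$\tilde H_0\subset\ham$.

Next, $h=|\pv+\frac\mu2\kv|^2+(1-\frac{\mu^2}4)k^2$. The integral of $1/h$ over
the ball $|\pv+\frac\mu2\kv|<N$ is therefore $4\pi N-c_mk+o(1)$. Moving the
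center of the ball to the origin changes it by $O(1/N)$: the regions added and
removed have the same volume $O(N^2)$, and on them $1/h=N^{-2}+O(N^{-3})$. So,
for $u\in\dom(\ham)$, the left side of \eqref{contact} equals
\[
 4\pi N\eta(\kv)+\tau w(\kv)-\Gamma_0\eta(\kv)+o(1).
\]
Finally $\Gamma_0\eta=\Gamma_0\xi=\tau w$, by \eqref{kernel} and \eqref{bc1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:asym}]
Let $\xi=\sum_n\tilde\xi_n(k)Y_1^n\in\dot H^{1/2}$ satisfy
$\Gamma_0\xi\in H^{1/2}$ and $k^{2+s}\tilde\xi_n(k)\to r_n$ as $k\to\infty$.
Then \eqref{pairing} applies for $0<\sigma<s$, and its right side is
\[
 \frac{I(s)-I(\sigma)}{s-\sigma}\cdot(s-\sigma)
 \int_0^\infty\diff k\;k^{1+\sigma}\tilde\xi_n(k).
\]
As $\sigma\uparrow s$ this tends to $I'(s)r_n$. The left side tends to
$(\Xi_n,\Gamma_0\xi)$ by dominated convergence, since
$\Gamma_0\xi\in H^{1/2}\cap\dot H^{-1/2}$. For such $\xi$, condition
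\eqref{bc2} is therefore equivalent to $\beta_nq_n=\nu r_n$. This proves the
first claim: in \eqref{asym} the $q_n$ are necessarily those of \eqref{dec},
because $\one_{\{k>1\}}\Xi_n\notin\dot H^{1/2}$.

Given $q\in\C^3$, set $r_n=\beta_nq_n/\nu$ and
\[
 \zeta=\sum_n\big(q_nk^{-2+s}+r_nk^{-2-s}\big)Y_1^n,\qquad
 \eta=\one_{\{k>1\}}\zeta,\qquad\xi=\eta-\sum_nq_n\Xi_n .
\]
Then $\eta\in H^{-1/2}$ and $\xi\in\dot H^{1/2}$. The function
$g=\Gamma_0\xi=\Gamma_0\eta$ is odd. For $k<1$ it equals $K\eta$, which is
bounded. For $k>1$, \eqref{kernel} and the oddness of $\zeta\in L^1(B_1)$ give
\[
 g(\kv)=-\frac12\int_{B_1}\diff\pv\;\zeta(\pv)
 \bigg[\frac1{h(\kv,\pv)}-\frac1{h(\kv,-\pv)}\bigg]=O(k^{-3}).
\]
Thus $g\in H^{1/2}$. Put
\[
 a(\kv,\pv)=\frac{g(\kv)\,\one_{\{p<1+k\}}}{|B_{1+k}|},\qquad
 w(\kv,\pv)=a(\kv,\pv)-a(\pv,\kv).
\]
Then $\|(1+h)w\|\leq C\|g\|_{H^{1/2}}$, and $\tau w=g$ because $g$ is odd.
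Since $\eta$ vanishes on $B_1$, we have $|\pot\eta|\leq C|v_\eta|\in L^2$.
Hence $u=w+\pot\eta$ lies in $\ldf$ and satisfies \eqref{bc1}. By the first
part it also satisfies \eqref{bc2}, so $u\in\dom(\ham)$.
\end{proof}

\appendix

\section{Critical Masses}

The following properties can be read off from \eqref{I}. The function
$I(\sigma)$ is smooth and even in $\sigma$, with $I'(\sigma)>0$ for $\sigma>0$.
For fixed $\sigma$, it is continuous and strictly increasing in $\mu\in(0,2)$,
and it tends to $0$ as $\mu\to0$. On the same interval $c_m$ decreases from
$2\pi^2$ to $0$.

Consequently, for each $s\in[0,1]$, the ratio $I(s)/c_m$ decreases continuously
and strictly from $+\infty$ to $0$ as $m$ runs from $0$ to $\infty$. It equals
$1$ at exactly one point $m(s)$, and $I(s)<c_m$ if and only if $m>m(s)$. Since
$I$ increases strictly on $[0,1]$, so does $m(s)$; in particular $\mstar<\mss$.
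Finally, $\mstar<m<\mss$ is equivalent to $I(0)<c_m<I(1)$. In this range
$I(s)=c_m$ has exactly one solution $s\in(0,1)$, which proves \eqref{s}.

\end{document}
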